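\documentclass[a4paper,11pt]{article}

\usepackage{fullpage,amsthm,amsmath,amssymb,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\TT}{\mathfrak{T}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Tree-layout based graph classes: \\ the complexity of recognition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tree-layout of a graph is a rooted tree on its vertices in which every edge joins a vertex to one of its ancestors. Paul and Protopapas proposed to define graph classes by forbidding ordered patterns along the branches of a tree-layout, and asked how hard these classes are to recognize. For linear layouts, patterns on three vertices always give polynomial problems.

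We show that this fails on trees. Of the eight patterns on three vertices, three give \NP-complete problems and five give polynomial ones. For patterns of any size, we prove that the linear problem reduces to the tree problem, and we obtain a dichotomy for all patterns that are $2$-connected or have a $2$-connected complement. Among these, the complete patterns and the edgeless pattern on three vertices are polynomial, and all others are \NP-complete. In particular, deciding whether a graph has independence treedepth at most $d$ is polynomial for $d\le 2$ and \NP-complete for every fixed $d\ge 3$. We also settle a second question of Paul and Protopapas: Hamiltonian cycle is \NP-complete on proper chordal graphs.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
A \emph{layout} of a graph is a total order on its vertices. A \emph{pattern} is a graph $H$ on the ordered vertex set $\{1,\dots,k\}$. It \emph{occurs} in a layout $\prec$ of $G$ if there are vertices $v_1\prec\dots\prec v_k$ such that $v_iv_j\in E(G)$ exactly when $ij\in E(H)$. Otherwise the layout is \emph{$H$-free}. We write $\LL(H)$ for the class of graphs having an $H$-free layout, and we describe a small pattern by listing its edges and its overlined non-edges. For instance, $\LL(\langle\ov{12},13,23\rangle)$ is the class of chordal graphs.

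Descriptions of this kind go back to Skrien~\cite{Skrien} and Damaschke~\cite{Damaschke}. Hell, Mohar and Rafiey~\cite{HMR} proved that forbidding any set of patterns on three vertices gives a class recognizable in polynomial time, and Feuilloley and Habib~\cite{FH} identified all these classes. For larger patterns, Duffus, Ginn and R\"odl~\cite{DGR} conjectured that recognizing $\LL(H)$ is \NP-complete when $H$ or its complement is $2$-connected, unless $H$ is complete or edgeless. Kun and Ne\v{s}et\v{r}il~\cite{KN} recently proved this conjecture. The parameterized complexity of the problem is studied in~\cite{Depian}.

\paragraph{From layouts to tree-layouts.}
Paul and Protopapas~\cite{PP} replaced the total order by the ancestor relation of a tree.

\begin{definition}
A \emph{tree-layout} of a graph $G=(V,E)$ is a rooted tree on $V$ such that, for every $xy\in E$, one of $x,y$ is an ancestor of the other. We write $x\prec y$ if $x$ is a proper ancestor of $y$. Occurrences of a pattern $H$ are defined as for layouts, and $\TT(H)$ is the class of graphs having an $H$-free tree-layout.
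\end{definition}

They showed that the patterns of interval graphs, when forbidden in a tree-layout, define the chordal graphs. The patterns of proper interval graphs define a new class, the \emph{proper chordal graphs}, which they recognize in polynomial time and which later led to the parameter treebandwidth~\cite{JLP}. They asked for the complexity of recognizing the classes defined by patterns on at most three vertices, and for a systematic study of other patterns. They also asked for the complexity of Hamiltonian cycle on proper chordal graphs.

\paragraph{Our contributions.}
We study the recognition of $\TT(H)$ for a single pattern $H$ on at least two vertices. The tractable cases that we find are the following.

\begin{definition}
A pattern is \emph{tame} if it is a complete graph, a star whose centre comes last, an isolated vertex followed by a complete graph, or one of $\langle 12,\ov{13},23\rangle$ and $\langle\ov{12},\ov{13},\ov{23}\rangle$.
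\end{definition}

Our main result, Theorem~\ref{th_main}, states that recognizing $\TT(H)$ is polynomial if $H$ is tame. If $H$ is not tame, the problem is \NP-complete whenever $H$ has three vertices, or $H$ or its complement is $2$-connected. So the theorem of Hell, Mohar and Rafiey does not extend to trees (see Table~\ref{tab}), while the statement conjectured by Duffus, Ginn and R\"odl extends with one further exception.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
\textbf{Pattern $H$} & \textbf{The class $\LL(H)$} & \textbf{Recognition of $\TT(H)$}\\
\hline
$\langle 12,13,23\rangle$ & triangle-free & polynomial (Lemma~\ref{lem_easy})\\
$\langle \ov{12},13,23\rangle$ & chordal & polynomial \cite{PP}\\
$\langle 12,\ov{13},23\rangle$ & comparability & polynomial (Lemma~\ref{lem_easy})\\
$\langle \ov{12},\ov{13},23\rangle$ & co-chordal & polynomial (Lemma~\ref{lem_easy})\\
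$\langle \ov{12},\ov{13},\ov{23}\rangle$ & co-triangle-free & polynomial (Theorem~\ref{th_three})\\
\hline
$\langle \ov{12},13,\ov{23}\rangle$ & co-comparability & \NP-complete (Theorem~\ref{th_cocomp})\\
$\langle 12,13,\ov{23}\rangle$ & chordal & \NP-complete (Theorem~\ref{th_pendant})\\
$\langle 12,\ov{13},\ov{23}\rangle$ & co-chordal & \NP-complete (Theorem~\ref{th_isolated})\\
\hline
\end{tabular}
\caption{The eight patterns on three vertices.\label{tab}}
\end{table}

That exception is the edgeless pattern on three vertices, and it requires most of the algorithmic work. The \emph{independence treedepth} of a connected graph is the least $d$ such that, in some tree-layout, every root-to-leaf path induces a subgraph of independence number at most $d$ (see~\cite{Awesome}). For a disconnected graph, one takes the maximum over the components. We show that testing whether it is at most $d$ is polynomial for $d\le2$ and \NP-complete for every $d\ge3$ (Corollary~\ref{cor_td}).

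We also prove that, for every pattern $H$, recognizing $\LL(H)$ reduces to recognizing $\TT(H)$ (Theorem~\ref{th_transfer}). This lets us apply the theorem of Kun and Ne\v{s}et\v{r}il. Our classification is not complete: it leaves out some patterns on four or more vertices for which neither $H$ nor its complement is $2$-connected. It does cover every pattern for which we know $\LL(H)$ to be polynomial, and every pattern for which $\LL(H)$ is \NP-complete.

Finally, we show that Hamiltonian cycle is \NP-complete on proper chordal graphs (Theorem~\ref{th_ham}). This strengthens M\"uller's result for strongly chordal graphs~\cite{Muller}.

The closest earlier hardness results that we know concern Zykov graphs~\cite{Zykov}, which form a subclass of $\TT(\langle 12,13,\ov{23}\rangle)$, and graphs of tree-independence number at most $d$ for $d\ge4$~\cite{DFGKM}.

\section{Preliminaries}

\subsection{Notations and definitions}

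\paragraph{Graphs.}
Graphs are finite and simple. We write $N(x)$ and $N[x]$ for the open and closed neighbourhoods of $x$, and $\alpha(X)$ for the independence number of $G[X]$. Components are identified with their vertex sets. Two disjoint sets are \emph{complete} to each other if all edges between them are present. The \emph{join} of two graphs is obtained from their disjoint union by making them complete to each other. The \emph{net} is a triangle $s_1s_2s_3$ together with three vertices $\ell_1,\ell_2,\ell_3$, where $\ell_i$ is adjacent to $s_i$ only. Its indices are taken modulo $3$.

\paragraph{Forest-layouts.}
A \emph{forest-layout} is defined like a tree-layout, with a rooted forest in place of the tree. Restricting its ancestor relation to a set $X$ gives a forest-layout of $G[X]$. Two vertices are \emph{comparable} if they are equal or one is an ancestor of the other. A \emph{chain} is a set of pairwise comparable vertices, and a \emph{branch} is a maximal chain. To \emph{hang} a forest below a vertex is to make its roots children of that vertex. The following facts are immediate and will be used constantly.

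\begin{observation}\label{obs}
Every forest-layout of $G$ has the following properties.
\begin{enumerate}
\item If $G[X]$ is connected, then one vertex of $X$, its \emph{top}, is an ancestor of all the others.
\item If $x\prec y$, then every vertex comparable with $y$ is comparable with $x$.
\item A vertex comparable with two incomparable vertices is an ancestor of both. Hence, if $X$ is not a chain, the vertices complete to $X$ form a chain of ancestors of some vertex of $X$. In particular, one side of a join is always a chain.
\end{enumerate}
\end{observation}

\paragraph{Flat sets.}
A \emph{clique layout} is a forest-layout in which every chain is a clique. A set $X$ is \emph{flat} if $G[X]$ has a clique layout, that is, if $G[X]$ is trivially perfect. This holds if and only if $G[X]$ has no induced $P_4$ or $C_4$~\cite{Golumbic}. Equivalently, $X$ contains no \emph{bad edge}: an edge $ab$ for which $X$ contains \emph{witnesses} $a'\in N(a)\setminus N[b]$ and $b'\in N(b)\setminus N[a]$. A clique layout of a flat set is obtained by repeatedly taking a universal vertex of a component as a root.

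\paragraph{Complexity.}
For a fixed $H$, recognizing $\LL(H)$ or $\TT(H)$ is in \NP, so we only prove hardness. In \textsc{NAE-3-Sat} we are given triples of Boolean variables, and we ask for an assignment in which every triple contains both values. This problem is \NP-complete~\cite{Schaefer}.

\subsection{Simple tame patterns}

A pattern has a \emph{single sink} if each of its vertices, except the last one, has a later neighbour.

\begin{lemma}\label{lem_sink}
If $H$ has a single sink, then every linear extension of an $H$-free forest-layout is $H$-free. In particular, $\TT(H)=\LL(H)$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_k$ be an occurrence in the linear extension. Each $v_i$ with $i<k$ is adjacent to some $v_j$ with $j>i$, so it is an ancestor of $v_j$. By downward induction, $v_1,\dots,v_{k-1}$ are all ancestors of $v_k$. So the occurrence is a chain of the forest-layout.
\end{proof}

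\begin{lemma}\label{lem_easy}
If $H$ is tame and $H\neq\langle\ov{12},\ov{13},\ov{23}\rangle$, then $\TT(H)$ can be recognized in polynomial time.
\end{lemma}
\begin{proof}
Let $H$ have $k$ vertices. Lemma~\ref{lem_sink} applies in three of the cases. If $H$ is complete, we test for a $K_k$. If $H=\langle 12,\ov{13},23\rangle$, we test whether $G$ is a comparability graph (see~\cite{FH}). If $H$ is a star whose centre comes last, we build a layout from its end, by repeatedly deleting a vertex that does not have $k-1$ independent neighbours. If $G\in\LL(H)$, every non-empty induced subgraph has such a vertex, so the procedure succeeds.

Now let $H$ be an isolated vertex followed by $K_{k-1}$. Call a vertex of a graph \emph{admissible} if its non-neighbours contain no $K_{k-1}$. Since cliques are chains, a tree-layout is $H$-free if and only if each vertex is admissible in the graph induced by its subtree. We take any admissible vertex $r$ as the root and recurse on the components of $G-r$. If $G$ has an $H$-free tree-layout, then its root is admissible in $G$, and the top of each connected induced subgraph is admissible in that subgraph. So the procedure succeeds.
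\end{proof}

\section{Independence treedepth at most two}

Let $I_k$ be the edgeless pattern on $k$ vertices. In this section we recognize $\TT(I_3)$. The algorithm rests on the following fact: if two comparable vertices are non-adjacent, then together they dominate all the ancestors of the upper one. A branching with such a pair on both sides is therefore determined by four vertices, and can be handled by dynamic programming. We find tree-layouts without such a branching by means of $2$-\textsf{SAT}.

\subsection{Trunks and stackable families}

Fix $G=(V,E)$. A set $X$ is \emph{thin} if $\alpha(X)\le2$. For disjoint sets $A,C\subseteq V$, a \emph{solution} of $(A,C)$ is a forest-layout of $G[C]$ such that $A\cup Z$ is thin for every chain $Z$, including the empty one. One should think of $A$ as the set of ancestors already chosen.

A \emph{trunk} of a solution is a chain closed under taking ancestors. A vertex is \emph{full} if it is adjacent to all its descendants. Note that every set of full vertices is flat. A solution is \emph{narrow} if its non-full vertices form a chain. For $Q\subseteq C$, let $N_C(Q)$ be the set of vertices of $C\setminus Q$ that have a neighbour in $Q$.

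\begin{definition}
A family $\Q$ of subsets of $C$ is \emph{stackable} for $(A,C)$ if its members are flat and can be ordered as $Q_1,\dots,Q_m$ so that
\[
A\cup N_C(Q_1)\cup\dots\cup N_C(Q_i)\cup\{v\}
\]
is thin for every $i$ and every $v\in Q_i$.
\end{definition}

This can be tested in polynomial time. Indeed, subfamilies of a stackable family are stackable, and whether a member can come last does not depend on the order of the others. So it suffices to repeatedly remove any member that can come last.

\begin{lemma}\label{lem_stack}
Let $S\subseteq C$, let $\Q$ be a family of flat components of $G[C\setminus S]$, and let $B$ be the union of the other components.
\begin{enumerate}
\item If $S$ is a trunk of a solution of $(A,C)$, then all vertices of a component of $G[C\setminus S]$ have the same ancestors in $S$, and $\Q$ is stackable.
\item If $\Q$ is stackable and $(A\cup S,B)$ has a solution, then $(A,C)$ has a solution. It can be chosen narrow if the solution of $(A\cup S,B)$ is a clique layout.
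\end{enumerate}
\end{lemma}
\begin{proof}
(1) No vertex of $S$ is a descendant of a vertex outside $S$. By Observation~\ref{obs}, two adjacent vertices outside $S$ thus have the same ancestors in $S$. So all vertices of a component $Q$ have the same ancestors in $S$. These form an initial segment of $S$ containing $N_C(Q)$. Ordering $\Q$ by the length of this segment shows that $\Q$ is stackable.

(2) Let $Q_1,\dots,Q_m$ be a suitable order, and let $S_i=N_C(Q_1)\cup\dots\cup N_C(Q_i)$. Lay out $S$ as a path in which every $S_i$ is an initial segment. Hang a clique layout of $Q_i$ below the last vertex of $S_i$, and hang the solution of $(A\cup S,B)$ below the last vertex of $S$. If $S_i$ or $S$ is empty, the corresponding roots remain roots. An independent chain contains at most one vertex of $Q_i$, so this is a solution. If $B$ has received a clique layout, then all vertices outside $S$ are full.
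\end{proof}

\subsection{Narrow solutions}

The next proof combines iterative compression~\cite{RSV} with the principle behind sparse-dense partitions~\cite{FHKM}: a set that is both thin and flat has a very simple structure.

\begin{lemma}\label{lem_narrow}
Given disjoint sets $A,C\subseteq V$, one can in polynomial time find a narrow solution of $(A,C)$ or decide that there is none.
\end{lemma}
\begin{proof}
If $C$ is flat and $(A,C)$ has any solution, then a clique layout of $C$ is a narrow solution. So assume that $C$ is not flat. The restriction of a narrow solution to a subset of $C$ is narrow. By adding the vertices of $C$ one at a time, we may assume that we know a narrow solution of $(A,C\setminus\{v\})$ for some $v\in C$. Let $U_0$ be its set of full vertices. Then $U_0$ is flat and $\alpha(C\setminus U_0)\le 3$. Fix a clique layout of $U_0$.

\medskip\noindent\emph{What we guess.}
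Suppose that $(A,C)$ has a narrow solution. Let $y$ be its lowest non-full vertex, let $z$ be a descendant of $y$ not adjacent to $y$, and let $S^*$ be the trunk ending at $y$. All vertices outside $S^*$ are full. Since chains are thin, $S^*$ is contained in $W=N[y]\cup N[z]$. Since $S^*\cap U_0$ is thin, it is covered by two branches $K_1,K_2$ of the clique layout of $U_0$. Put
\[
X=\big((C\setminus U_0)\cup K_1\cup K_2\big)\cap W,\qquad U=C\setminus X,\qquad Y^*=X\setminus S^*.
\]
Then $S^*\subseteq X\subseteq W$ and $\alpha(X)\le5$.

Partition $Y^*$ into classes according to closed neighbourhoods in $G[Y^*]$. The solution induces on $Y^*$ a clique layout with at most five leaves. In this clique layout, a vertex with exactly one child belongs to the class of that child. So there are at most nine classes. Let $R$ be the set of their tops. The sets $N[r]\cap R$, for $r\in R$, are pairwise distinct.

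The algorithm tries all choices of $y,z,K_1,K_2$ and all sets $R\subseteq X$ of size at most nine having this last property. Each choice determines $W$, $X$ and $U$.

\medskip\noindent\emph{The $2$-\textsf{SAT} instance.}
For $x\in X$, a \emph{representative} of $x$ is a vertex $r(x)\in R$ such that
\[
N[x]\cap R=N[r(x)]\cap R\qquad\text{and}\qquad N(x)\cap U\subseteq N(r(x)).
\]
It is unique if it exists, and each vertex of $R$ represents itself. Let $\Q$ be the family of components of $G[U\cup R]$ that are disjoint from $W$. We discard the choice if $\Q$ is not stackable. Otherwise we look for a set $Y$ with $R\subseteq Y\subseteq X$ such that:
\begin{enumerate}
\item[(i)] every $x\in Y$ has a representative;
\item[(ii)] for all $x,x'\in Y$, we have $x'\in N[x]$ if and only if $r(x')\in N[r(x)]$;
\item[(iii)] $U\cup R\cup Z$ is flat for every $Z\subseteq Y$ with $|Z|\le2$;
\item[(iv)] every independent triple of $(A\cup C)\setminus\bigcup\Q$ has at most one vertex in $A\cup(X\setminus Y)$.
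\end{enumerate}
Each condition is a conjunction of clauses on at most two of the variables ``$x\in Y$''. So we can find $Y$, if it exists, in polynomial time.

If (i) holds, then every vertex of $U$ with a neighbour in $Y$ has a neighbour in $R$. As $R\subseteq Y\subseteq W$, it follows that
\begin{equation}\label{eq_Q}
\Q\text{ is the family of components of $G[U\cup Y]$ that are disjoint from $W$.}
\end{equation}

\begin{claim}
The choice derived from a narrow solution is not discarded, and $Y^*$ satisfies (i)--(iv).
\end{claim}
Let $x\in Y^*$ and let $r$ be the top of its class. A neighbour of $x$ in $U$ is comparable with $r$. Since both are full, it is adjacent to $r$. So $r$ represents $x$, which gives (i) and (ii). Condition (iii) holds because $U\cup Y^*=C\setminus S^*$ is flat. By \eqref{eq_Q} and Lemma~\ref{lem_stack}, $\Q$ is stackable.

A component of $G[C\setminus S^*]$ outside $\Q$ meets $W$, so it contains $z$ or a neighbour of $y$. In both cases it contains a descendant of $y$. By Lemma~\ref{lem_stack}, all its vertices are descendants of $y$. A triple violating (iv) would therefore lie in the union of $A$ and a chain, which is impossible. This proves the claim.

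\begin{claim}
If a choice is not discarded and $Y$ satisfies (i)--(iv), then $(A,C)$ has a narrow solution.
\end{claim}
We first show that $U\cup Y$ is flat. Suppose that it contains a bad edge $ab$ with witnesses $a',b'$. If $a$ and $b'$ both lie in $Y$, we can replace $b'$ by $r(b')$. Indeed, $r(b')\notin N[a]$ by (ii). Moreover $r(b')\in N[b]$, by (ii) if $b\in Y$ and by the definition of a representative if $b\in U$. Symmetrically, if $b$ and $a'$ both lie in $Y$, we can replace $a'$ by $r(a')$. Now each of the pairs $\{a,b'\}$ and $\{b,a'\}$ has at most one vertex in $Y\setminus R$, contradicting (iii).

Let $S=X\setminus Y$ and $B=(U\cup Y)\setminus\bigcup\Q$. By (iv), a clique layout of $B$ is a solution of $(A\cup S,B)$. By \eqref{eq_Q} and Lemma~\ref{lem_stack}, we obtain a narrow solution of $(A,C)$. This proves the claim and the lemma.
\end{proof}

\subsection{Recognition}

Let $\mathcal{A}$ consist of the singletons of $V$ and of the sets
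\[
\big(N(u)\cup N(v)\big)\cap\big(N(u')\cup N(v')\big),\qquad u,v,u',v'\in V.
\]
A \emph{state} is a pair $(A,C)$ where $A\in\mathcal{A}$ and $C$ is a component of $G-A$.

\begin{lemma}\label{lem_rec}
A state $(A,C)$ has a solution if and only if one of the following holds.
\begin{enumerate}
\item It has a narrow solution.
\item There is a thin set $A'\in\mathcal{A}$ with $A\subsetneq A'\subseteq A\cup C$ such that the components $Q$ of $G[C\setminus A']$ for which $(A',Q)$ has no solution form a stackable family for $(A,C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second condition is sufficient by Lemma~\ref{lem_stack}, applied with $S=A'\setminus A$.

Conversely, consider a solution that is not narrow. Choose two incomparable non-full vertices $u,u'$ whose set $S$ of common ancestors is as small as possible. Then $S$ is a trunk, and it is non-empty since $G[C]$ is connected. Let $v$ be a descendant of $u$ not adjacent to $u$, and choose $v'$ likewise for $u'$.

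The set $A'=A\cup S$ is thin. Since $A'\cup\{u,v\}$ and $A'\cup\{u',v'\}$ are thin, each vertex of $A'$ has a neighbour in $\{u,v\}$ and a neighbour in $\{u',v'\}$. Conversely, a vertex with such neighbours lies in $A\cup C$. If it lies in $C$, then it is comparable with $u$ and $u'$, so it belongs to $S$. Hence $A'\in\mathcal{A}$.

Let $Q$ be a component of $G[C\setminus S]$. If all of $S$ lies above $Q$, then $(A',Q)$ has a solution. Otherwise, every vertex of $Q$ is incomparable with $u$ and has fewer than $|S|$ common ancestors with $u$. By the choice of $u$ and $u'$, all vertices of $Q$ are then full, so $Q$ is flat. We conclude by Lemma~\ref{lem_stack}.
\end{proof}

\begin{theorem}\label{th_three}
One can decide in polynomial time whether $G\in\TT(I_3)$ and, if so, construct an $I_3$-free tree-layout.
\end{theorem}
\begin{proof}
There are $O(|V|^5)$ states. Each pair $(A',Q)$ in Lemma~\ref{lem_rec} is a state with $|Q|<|C|$. By Lemmas~\ref{lem_narrow} and~\ref{lem_rec}, we can thus solve all states by increasing size of $C$. Finally, $G\in\TT(I_3)$ if and only if there is a vertex $r$ such that $(\{r\},C)$ has a solution for every component $C$ of $G-r$. All steps are constructive.
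\end{proof}

\section{Patterns that are hard on trees}

The reductions of this section exploit the fact that gadgets hanging in different subtrees never take part in a common occurrence.

\subsection{Edgeless patterns}

\begin{theorem}\label{th_edgeless}
For every $k\ge4$, recognizing $\TT(I_k)$ is \NP-complete.
\end{theorem}
\begin{proof}
We reduce from \textsc{NAE-3-Sat}, with values $+$ and $-$. A \emph{clause} $c$ consists of a triple $(x_1,x_2,x_3)$ of the instance and a sign $\eps$. It asks that some $x_i$ has value $\eps$. We build $G$ as follows.
\begin{itemize}
\item For each sign $\eps$, take a clique $X^\eps$ with one vertex $x^\eps$ for each variable $x$. Add the edges $x^+x^-$.
\item For each clause $c$ of sign $\eps$, add $k$ disjoint nets, each complete to $X^\eps$.
\item For each clause $c$ of sign $\eps$ and each $i\in\{1,2,3\}$, add an independent set $Z_{c,i}$ of size $k-3$. Make it complete to all other vertices of $G$, except $x_i^{-\eps}$ and the vertices $s_i,\ell_{i+1}$ of the nets of $c$.
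\end{itemize}

Suppose that an assignment satisfies all clauses. Call $x^\eps$ \emph{true} if $x$ has value $\eps$. Start with a path formed by all the sets $Z_{c,i}$ and all true vertices. For each sign $\eps$, continue it by a separate path on the remaining vertices of $X^\eps$, and hang all nets of sign $\eps$ at the end. For a clause $c$, choose $i$ such that $x_i^\eps$ is true. Lay out each net of $c$ with $s_i\prec s_{i+2}\prec s_{i+1}$ and with each $\ell_j$ a child of $s_j$. Then $s_j$ and $\ell_{j+1}$ are comparable only for $j=i$.

Let $J$ be an independent set on a branch ending in a net of $c$. If $J$ avoids all the sets $Z_{c',j}$, then it has at most one vertex in $X^{-\eps}$ and at most two in the union of $X^\eps$ and the net. So $|J|<k$. If $J$ meets $Z_{c',j}$ and $|J|\ge k$, then $c'=c$ and $J=Z_{c,j}\cup\{x_j^{-\eps},s_j,\ell_{j+1}\}$. This forces $j=i$, but $x_i^{-\eps}$ is not on the branch. So the tree-layout is $I_k$-free.

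Conversely, take an $I_k$-free tree-layout, and give $x$ the value $\eps$ if $x^\eps\prec x^{-\eps}$. Let $c$ be a clause of sign $\eps$. The tops of its $k$ nets are independent, so two of them, $t$ and $t'$, are incomparable. Every vertex of $X^\eps$ and of the sets $Z_{c,i}$ has neighbours in both nets, so it is an ancestor of $t$ by Observation~\ref{obs}. The three pairs $\{s_i,\ell_{i+1}\}$ partition the net of $t$. Let $i$ be the index of the pair containing $t$. If $x_i^{-\eps}\prec x_i^\eps$, then $Z_{c,i}\cup\{x_i^{-\eps},s_i,\ell_{i+1}\}$ is an independent chain of size $k$. Hence $x_i$ has value $\eps$.
\end{proof}

The graph built above is connected, and the graphs of independence treedepth one are the trivially perfect graphs. Theorems~\ref{th_three} and~\ref{th_edgeless} thus give the following.

\begin{corollary}\label{cor_td}
Deciding whether a graph has independence treedepth at most $d$ is polynomial for $d\le2$ and \NP-complete for every fixed $d\ge3$.
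\end{corollary}

\subsection{Patterns ending with a pendant vertex}

We use an auxiliary problem, \textsc{Pair Ordering}. Its input is a set $P$ partitioned into pairs $\{p,\bar p\}$, where $\bar{\bar p}=p$, and a set $\mathcal{C}$ of \emph{constraints} $\{a,b\}$ with $a$ and $b$ in different pairs. A total order on $P$ is \emph{valid} if no constraint $\{a,b\}$ satisfies $a<\bar a<b$ or $b<\bar b<a$. The question is whether a valid order exists.

\begin{lemma}\label{lem_pair}
\textsc{Pair Ordering} is \NP-complete.
\end{lemma}
\begin{proof}
Given an order, call $a$ \emph{early} if $a<\bar a$ and \emph{late} otherwise. Let $t(a)$ be the late element of $\{a,\bar a\}$. A constraint $\{a,b\}$ with $a$ early and $b$ late is \emph{active}, and it holds if and only if $t(b)<t(a)$. If all early elements precede all late ones, then the other constraints hold automatically.

Given an instance of \textsc{NAE-3-Sat}, take a pair $\{p,\bar p\}$ for each appearance $p$ of a variable in a triple. For any two appearances $p,q$ of the same variable, add the constraints $\{p,q\}$ and $\{\bar p,\bar q\}$. If $p$ and $q$ have the same status, early or late, neither constraint is active. Otherwise they require both $t(p)<t(q)$ and $t(q)<t(p)$.

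For each triple, with appearances $p_1,p_2,p_3$, add the constraints $\{\bar p_i,p_{i+1}\}$, with indices modulo $3$. Such a constraint requires $t(p_{i+1})<t(p_i)$ if $p_i,p_{i+1}$ are both late, requires $t(p_i)<t(p_{i+1})$ if both are early, and is inactive otherwise. So $p_1,p_2,p_3$ cannot all have the same status, and a valid order gives a solution of the instance.

Conversely, let a solution determine the statuses. Exactly one constraint is active for each triple, and these constraints involve disjoint pairs. So we can list all early elements first, and then the late elements in a suitable order.
\end{proof}

In the next two reductions, $(P,\mathcal{C})$ is an instance of \textsc{Pair Ordering} and $\mathcal{J}=\mathcal{C}\cup\{P\}$.

\begin{theorem}\label{th_cocomp}
For $H=\langle\ov{12},13,\ov{23}\rangle$, recognizing $\TT(H)$ is \NP-complete.
\end{theorem}
\begin{proof}
The net has an $H$-free tree-layout: put the triangle on a path and make each $\ell_i$ a child of $s_i$. It has no $H$-free layout. Indeed, if $\ell_2$ lies between $\ell_1$ and $\ell_3$, then it lies between the ends of some edge of the path $\ell_1s_1s_3\ell_3$, and the other cases are symmetric.

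Build $G$ by taking on $P$ all edges except the pairs $p\bar p$, and by adding, for each $J\in\mathcal{J}$, a net $\Lambda_J$ complete to $J$.

Given a valid order, lay out $P$ as a path in this order, and hang an $H$-free tree-layout of $\Lambda_J$ below the last vertex of $J$. Suppose that $x\prec y\prec z$ is an occurrence of $H$. No vertex of $P$ has two non-neighbours in $P$, so $z$ lies in some $\Lambda_J$. The occurrence is not inside $\Lambda_J$, so $x\in J$. Then $y\notin\Lambda_J$, so $y=\bar x$ and $y\notin J$. Hence $J$ is a constraint $\{x,b\}$ with $x<\bar x<b$, a contradiction.

Conversely, in an $H$-free tree-layout no $\Lambda_J$ is a chain. So each $J$ is a chain of ancestors of some $z_J\in\Lambda_J$. In particular, $P$ is a chain. If $a\prec\bar a\prec b$ for a constraint $J=\{a,b\}$, then $a,\bar a,z_J$ is an occurrence of $H$. So the order induced on $P$ is valid.
\end{proof}

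For a pattern $F$ on one or more vertices, let $F^+$ be $F$ followed by an isolated vertex. The complement of $F^+$ is connected, so any induced copy of $F^+$ in a join lies within one side.

\begin{lemma}\label{lem_phi}
For every pattern $F$ there is a graph $\Phi$ that has an $F^+$-free layout and such that $F$ occurs in every forest-layout of $\Phi$.
\end{lemma}
\begin{proof}
Ne\v{s}et\v{r}il and R\"odl~\cite{NR} proved that some graph contains $F$ in each of its layouts. Let $\Phi_0$ be a smallest such graph, and let $v$ be one of its vertices. An $F$-free layout of $\Phi_0-v$, followed by $v$, is an $F^+$-free layout of $\Phi_0$. Let $\Phi$ be the join of two copies of $\Phi_0$. Concatenating their layouts gives an $F^+$-free layout of $\Phi$. In every forest-layout of $\Phi$, one of the two copies is a chain, and so contains $F$.
\end{proof}

\begin{theorem}\label{th_pendant}
Let $H$ be a pattern on $k\ge3$ vertices in which vertex $1$ is adjacent to all others and vertex $k$ has no further neighbour. Then recognizing $\TT(H)$ is \NP-complete.
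\end{theorem}
\begin{proof}
Let $F$ be the pattern induced by $2,\dots,k-1$, so that $H$ is a universal vertex followed by $F^+$. Let $\Phi$ be given by Lemma~\ref{lem_phi}. Let $G_0$ consist of a path $c_1c_2c_3c_4$, the set $P$ with the edges $p\bar p$, and, for each $J\in\mathcal{J}$, two vertices $d_J,d'_J$ with neighbourhood $J\cup\{c_1,c_2,c_3,c_4\}$. To obtain $G$, replace each vertex $v$ of $G_0$ by a copy $\Phi_v$ of $\Phi$, and make $\Phi_v$ complete to $\Phi_w$ whenever $vw\in E(G_0)$.

Given a valid order, lay out $c_1,\dots,c_4$ and then $P$ as a path, and make $d_J,d'_J$ children of the last vertex of $J$. In this tree-layout of $G_0$, a vertex and its later neighbours on any branch form a clique. This is clear for the vertices outside $P$. It could fail for $a\in P$ only if $a<\bar a<b$ for some constraint $\{a,b\}$, which is excluded. Now replace each vertex $v$ by a path carrying an $F^+$-free layout of $\Phi_v$. In an occurrence of $H$, the vertices forming $F^+$ would lie in copies of $\Phi$ that are pairwise complete. They would thus lie in a single copy, which is impossible.

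Conversely, take an $H$-free tree-layout of $G$. Let $\Gamma=\Phi_{c_1}\cup\dots\cup\Phi_{c_4}$ and $\Lambda_J=\Phi_{d_J}\cup\Phi_{d'_J}$. Choose an occurrence of $F$ in each $\Phi_{c_i}$. Their last vertices induce a $P_4$, whose top is an ancestor of one of its non-neighbours. So $F^+$ occurs in $\Gamma$.

Since $\Gamma$ is complete to $\Lambda_J$, the top of $\Gamma\cup\Lambda_J$ must lie in $\Gamma$. Therefore $F^+$ does not occur in $\Lambda_J$. If $\Lambda_J$ were a chain, its last vertex and an occurrence of $F$ in the other copy of $\Phi$ would form $F^+$. So $\Lambda_J$ is not a chain, and $\bigcup_{p\in J}\Phi_p$ is a chain of ancestors of some $z_J\in\Lambda_J$. In particular, $\bigcup_{p\in P}\Phi_p$ is a chain.

Consider a pair, named so that the first vertex of $\Phi_p\cup\Phi_{\bar p}$ lies in $\Phi_p$. Let $r_p$ be this vertex, and let $r_{\bar p}$ be the last vertex of $\Phi_{\bar p}$. Suppose that $r_a\prec r_{\bar a}\prec r_b$ for a constraint $J=\{a,b\}$. Then all of $\Phi_{\bar a}$ lies between $r_a$ and $z_J$. So $r_a$, an occurrence of $F$ in $\Phi_{\bar a}$, and $z_J$ form an occurrence of $H$. Hence the vertices $r_p$ define a valid order on $P$.
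\end{proof}

\subsection{Patterns ending with an isolated vertex}

We use a theorem of Farrugia~\cite{Farrugia}. Let $\mathcal{G}_1$ and $\mathcal{G}_2$ be hereditary classes closed under disjoint union, each containing $K_1$ but not every graph. Then deciding whether the vertices of a graph can be partitioned into a graph of $\mathcal{G}_1$ and a graph of $\mathcal{G}_2$ is \NP-hard, unless both classes consist of the edgeless graphs.

\begin{theorem}\label{th_isolated}
If $F$ has at least two vertices and a single sink, then recognizing $\TT(F^+)$ is \NP-complete.
\end{theorem}
\begin{proof}
Note that $F$ is connected. Let $\Phi$ be as in Lemma~\ref{lem_phi}; if $F=K_2$, we take $\Phi=K_2$. Given a graph $G$ with some \emph{marked} vertices, let $G^*$ be obtained by adding, for each marked vertex $b$, a copy $\Phi_b$ of $\Phi$ complete to $b$. In a tree-layout of $G^*$, call a vertex \emph{closing} if it is the last vertex of an occurrence of $F$ contained in $G$.

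\begin{claim}\label{cl_closing}
In an $F^+$-free tree-layout of $G^*$, no closing vertex is a proper ancestor of a marked vertex.
\end{claim}
Suppose that $a\prec b$, with $a$ closing and $b$ marked. Let $w$ be the last vertex of an occurrence of $F$ in $\Phi_b$. It is adjacent to $b$, so it is comparable with $a$. The occurrence ending at $a$ does not contain $b$, so there is no edge between the two occurrences. The lower of $a$ and $w$ thus extends the other occurrence to $F^+$. This proves the claim.

\medskip\noindent\emph{Case 1: $F$ has at least three vertices.}
The class $\LL(F)$ is hereditary, is closed under disjoint union, and contains $K_2$ but not $\Phi$. By Farrugia's theorem, it is \NP-hard to decide whether a graph $G$ has an independent set $I$ with $G-I\in\LL(F)$. Mark all vertices of $G$.

Suppose that $G^*\in\TT(F^+)$, and let $I$ be the set of closing vertices. It is independent by Claim~\ref{cl_closing}, and $G-I\in\LL(F)$ by Lemma~\ref{lem_sink}.

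Conversely, let $I$ be given; we may assume that $I\neq V(G)$. Start with a path carrying an $F$-free layout of $G-I$. For each vertex $b$, hang at its end a separate path consisting of $b$, if $b\in I$, followed by an $F^+$-free layout of $\Phi_b$. In an occurrence of $F^+$, the last vertex of $F$ lies outside the initial path. So the isolated vertex lies in some $\Phi_b$. The copy of $F$ then avoids $b$ and meets $\Phi_b$. Being connected, it lies in $\Phi_b$, a contradiction.

\medskip\noindent\emph{Case 2: $F=K_2$.}
Consider Boolean constraints of the forms ``$x\neq y$'' and ``the number of true variables among $x,y,z$ is not two''. The first relation is not $0$-valid, $1$-valid, Horn or dual Horn. The second has five tuples, so it is not affine. It contains $100$, $010$ and $111$ but not their majority $110$, so it is not bijunctive. By Schaefer's theorem~\cite{Schaefer}, satisfiability of such constraints is \NP-complete. Two disequalities copy a variable, so we may assume that each constraint involves distinct variables and that there is at least one disequality.

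Let $G$ have a marked vertex for each variable, an edge for each disequality, and, for each ternary constraint, an unmarked vertex adjacent to its three variables.

Given a satisfying assignment, let $S$ consist of the false variables and of the unmarked vertices of $G$ with three true neighbours. Then $S$ is independent and non-empty. The true variables are pairwise non-adjacent, and each unmarked vertex of $G-S$ has at most one true neighbour. So $G^*-S$ is trivially perfect. Lay out $S$ as a path and hang a clique layout of $G^*-S$ at its end. If $x\prec y\prec z$ and $xy$ is an edge, then $y\notin S$, so $yz$ is an edge. Hence $F^+$ does not occur.

Conversely, take an $F^+$-free tree-layout, and set a variable to true if it is closing. In a disequality, the lower variable is closing, and the upper one is not by Claim~\ref{cl_closing}. Suppose that an unmarked vertex $d$ of $G$ has closing neighbours $x,y$ and a non-closing neighbour $z$. Then $z\prec d$, so $d$ is closing. By Claim~\ref{cl_closing}, both $x$ and $y$ are ancestors of $d$. So one of $x,y$ is an ancestor of the other, which contradicts the claim.
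\end{proof}

\section{The classification}

\subsection{Reducing layouts to tree-layouts}

To reduce $\LL(H)$ to $\TT(H)$, we connect several copies of the input graph so that one of them is a chain in every tree-layout. The join of two copies is the standard way to do this, but it may create occurrences of $H$. In that case we use a sparse expanding graph instead.

\begin{lemma}\label{lem_expander}
Given a graph $G$, one can construct in polynomial time a graph $G'$, consisting of disjoint copies of $G$ and additional edges between distinct copies, such that:
\begin{enumerate}
\item no additional edge lies on a cycle of length at most four;
\item in every tree-layout of $G'$, some copy of $G$ is a chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|V(G)|$. Choose a prime $q$ with $16n^2<q\le32n^2$, and let $M$ be the largest multiple of $n^2$ not exceeding $q$. Then $M>q/2$. The vertices of $G'$ are \emph{points} $(x,y)$ and \emph{lines} $[m,c]$, where $x,m\in\mathbb{Z}_q$ and $y,c\in\{0,\dots,M-1\}$. An additional edge joins $(x,y)$ to $[m,c]$ if $y\equiv mx+c\pmod q$.

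Partition the points into groups of size $n$ in which $x$ is constant and the values of $y$ are consecutive. Partition the lines into groups of size $n$ in which $m$ is constant and the values of $c$ form an arithmetic progression of difference $n$. Place a copy of $G$ on each group. There are $qM/n>q^2/(2n)$ groups of each kind.

Two edges between the same two groups give $y-y'\equiv c-c'\pmod q$. Here $|y-y'|<n$, and $c-c'$ is a multiple of $n$ of absolute value less than $n^2$. So both differences are zero, and the edges coincide. A cycle of length at most four through an additional edge would therefore consist of four additional edges. This is impossible, since two lines share at most one point.

Now suppose that no group is a chain in some tree-layout. Number the leaves in depth-first order, and associate with each vertex the interval formed by the leaves of its subtree. Two vertices are incomparable exactly when their intervals are disjoint. In each group, choose a \emph{left} vertex, a \emph{right} vertex, and a real \emph{threshold} lying strictly after the interval of the former and strictly before that of the latter.

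Compare the median threshold of the point groups with that of the line groups. For the kind with the smaller median (either kind in case of a tie), take the left vertices of the groups whose threshold is at most this median. For the other kind, take the right vertices of the groups whose threshold is at least its median. We obtain a set $X$ of points and a set $Y$ of lines, each of size more than $q^2/(4n)$, with no edge between them. In particular, $|X||Y|>q^3$.

This contradicts a standard incidence bound (see~\cite{Vinh}), whose proof we recall. For each of the $q^2$ non-vertical lines $\lambda$ of $\mathbb{Z}_q^2$, let $e_\lambda$ be its number of points in $X$. Then $\sum e_\lambda=q|X|$ and $\sum e_\lambda^2\le|X|^2+q|X|$. Since $e_\lambda=0$ for $\lambda\in Y$,
\[
|Y|\,\frac{|X|^2}{q^2}\le\sum_\lambda\Big(e_\lambda-\frac{|X|}{q}\Big)^2\le q|X|,
\]
and so $|X||Y|\le q^3$.
\end{proof}

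\begin{theorem}\label{th_transfer}
For every pattern $H$, recognizing $\LL(H)$ reduces in polynomial time to recognizing $\TT(H)$.
\end{theorem}
\begin{proof}
Let $H$ have $k\geq 2$ vertices, and let $G$ be the input graph. Suppose first that there is no $j$ with $1\le j<k$ such that $\{1,\dots,j\}$ is complete to $\{j+1,\dots,k\}$ in $H$. Let $G'$ be the join of two copies of $G$. Concatenating $H$-free layouts of the copies gives an $H$-free layout of $G'$. Conversely, in every tree-layout of $G'$ one copy is a chain. So $G\in\LL(H)$ if and only if $G'\in\TT(H)$.

Now suppose that such a $j$ exists. If $j=k-1$, then $\TT(H)=\LL(H)$ by Lemma~\ref{lem_sink}. If $j=1<k-1$ and vertex $k$ has degree one, then recognizing $\TT(H)$ is \NP-complete by Theorem~\ref{th_pendant}, so a reduction exists.

In the remaining cases, the edge $1k$ lies on a triangle or a $4$-cycle of $H$. Take $G'$ from Lemma~\ref{lem_expander}. If $G'\in\TT(H)$, then $G\in\LL(H)$, because some copy is a chain. If $G\in\LL(H)$, concatenate $H$-free layouts of all the copies. The first and last vertices of an occurrence of $H$ cannot be joined by an additional edge, so they lie in the same copy. The whole occurrence then lies in that copy, which is impossible.
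\end{proof}

\subsection{The main theorem}

Call a pattern \emph{elementary} if it is obtained from a complete or edgeless graph by adding a universal or an isolated vertex, in the first or the last position. Up to reversal and complementation, these are the complete graphs and the stars whose centre comes last. So $\LL(H)$ is recognizable in polynomial time for every elementary $H$.

\begin{theorem}\label{th_main}
Let $H$ be a pattern on at least two vertices. If $H$ is tame, then $\TT(H)$ can be recognized in polynomial time. If $H$ is not tame, then recognizing $\TT(H)$ is \NP-complete in each of the following cases:
\begin{enumerate}
\item $H$ is elementary;
\item $H$ has three vertices;
\item recognizing $\LL(H)$ is \NP-complete;
\item $H$ or its complement is $2$-connected.
\end{enumerate}
\end{theorem}
\begin{proof}
The tame patterns are covered by Lemma~\ref{lem_easy} and Theorem~\ref{th_three}. Suppose that $H$ is not tame, and let it have $k$ vertices.

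(1) An elementary pattern that is not tame is $I_k$ with $k\ge4$, a star with its centre first and $k\ge3$, or $K_{k-1}^+$ with $k\ge3$. These are covered by Theorems~\ref{th_edgeless}, \ref{th_pendant} and~\ref{th_isolated} respectively.

(2) The only pattern on three vertices that is neither tame nor elementary is $\langle\ov{12},13,\ov{23}\rangle$. It is covered by Theorem~\ref{th_cocomp}.

(3) This follows from Theorem~\ref{th_transfer}.

(4) By (1), we may assume that $H$ is not edgeless, and $H$ is not complete since it is not tame. Kun and Ne\v{s}et\v{r}il~\cite{KN} proved that recognizing $\LL(H')$ is \NP-complete for every $2$-connected pattern $H'$ that is not complete. Moreover, $G\in\LL(H)$ if and only if $\ov G\in\LL(\ov H)$. So (3) applies.
\end{proof}

\section{Hamiltonian cycles in proper chordal graphs}

A graph is \emph{proper chordal} if it has a tree-layout in which neither $\langle\ov{12},13,23\rangle$ nor $\langle12,13,\ov{23}\rangle$ occurs~\cite{PP}. Paul and Protopapas report that they can resolve the Hamiltonian cycle problem for the proper chordal graphs that are split graphs. We show that the problem is hard as soon as the independent set of a split graph is replaced by an induced matching. The reduction uses the classical device of merging the cycles of a permutation by adjacent transpositions~\cite{GG}.

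Let $\varphi$ be a $3$-\textsc{Sat} formula with $m$ clauses, listed in a fixed order, each on three distinct variables. Its \emph{nodes} are a root $\rho$ and the $3m$ appearances of literals in clauses. For a node $w\neq\rho$, let $\hat w$ be the next node of the same clause, in cyclic order. Consider a variable with positive appearances $u_1,\dots,u_a$ and negative appearances $v_1,\dots,v_b$, both listed in the order of the clauses. Associate with it the word
\[
\hat v_b\ v_b\ \cdots\ \hat v_1\ v_1\ \rho\ u_1\ \hat u_1\ \cdots\ u_a\ \hat u_a .
\]
Concatenate these words and number the positions $1,\dots,L$. A \emph{link} is a pair of consecutive positions in the same word. We also view it as an edge between the two nodes written at these positions.

\begin{lemma}\label{lem_links}
The formula $\varphi$ is satisfiable if and only if some set of links, no two of which share a position, forms a spanning tree on the nodes.
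\end{lemma}
\begin{proof}
Each node $w\ne\rho$ is written exactly once without a hat. This position lies in an \emph{outer} link, joining $w$ to $\hat w$, and in an \emph{inner} link, on the side of $\rho$. Every link is the inner or the outer link of exactly one node.

Given a satisfying assignment, take the inner links of the true literals and the outer links of the false ones. No two of them share a position. Each false literal is joined to the next node of its clause. Each true literal is joined to $\rho$ or to a node of an earlier clause. So these $3m$ links connect the $3m+1$ nodes.

Conversely, a spanning tree as in the statement uses at most one link of each node $w\neq\rho$, and hence exactly one. The three outer links of a clause form a triangle, so every clause has a node that uses its inner link. If $u_i$ uses its inner link and $i>1$, then $u_{i-1}$ cannot use its outer link. By induction, $u_1$ uses its inner link. The same holds for the nodes $v_i$, and the inner links of $u_1$ and $v_1$ share a position. So the literals that use their inner links can all be made true simultaneously.
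\end{proof}

\begin{theorem}\label{th_ham}
Hamiltonian cycle is \NP-complete on proper chordal graphs, even on those whose vertices can be partitioned into a clique and an induced matching.
\end{theorem}
\begin{proof}
Let $\pi$ be a permutation of the positions that has one cycle for each node, formed by the positions where this node is written. Let $I(p)$ be the set of positions of the same word as $p$ that are at distance at most one from $p$. The permutations $\tau$ with $\tau(p)\in I(p)$ for all $p$ are exactly the products of disjoint links, viewed as transpositions.

If $\tau\circ\pi$ is a single cycle, then the links of $\tau$ connect all nodes, so they contain a spanning tree. If the links of $\tau$ form a spanning tree, then each of them in turn merges two cycles, so $\tau\circ\pi$ is a single cycle. By Lemma~\ref{lem_links}, $\varphi$ is satisfiable if and only if
\begin{equation}\label{eq_sigma}
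\text{some permutation $\sigma$ with a single cycle satisfies $\sigma(p)\in I(\pi(p))$ for all $p$.}
\end{equation}

Let $K$ be a clique on $2L$ vertices, ordered as $1^*,\dots,L^*,1,\dots,L$. For each position $p$, add two new edges $a_pa'_p$ and $b_pb'_p$. The neighbourhoods of their ends in $K$ are the following intervals:
\[
a_p:\ [p^*,\,p],\qquad a'_p:\ \{p\},\qquad b_p:\ [p^*,\,\max I(\pi(p))],\qquad b'_p:\ I(\pi(p)).
\]
Let $G$ be the resulting graph. Lay out $K$ as a path. Make each of $a_p,b_p$ a child of its last neighbour in $K$, and make $a'_p,b'_p$ children of $a_p,b_p$ respectively. The interval of $a'_p$ is a final segment of that of $a_p$, and likewise for $b'_p$ and $b_p$. So whenever $x\prec y\prec z$ and $xz$ is an edge, both $xy$ and $yz$ are edges. Hence $G$ is proper chordal.

The graph $G-K$ has $|K|$ components. A Hamiltonian cycle must therefore alternate between single vertices of $K$ and whole components. The $2L$ primed vertices have no starred neighbour, so they use up all the edges of the cycle at $1,\dots,L$. The only neighbours of $p^*$ outside $K$ are the vertices $a_r,b_r$ with $r\le p$. By induction on $p$, the cycle joins $p^*$ to $a_p$ and $b_p$.

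So the cycle consists of the paths $p\,a'_p\,a_p\,p^*\,b_p\,b'_p$, together with an edge from each $b'_p$ to some position $\sigma(p)\in I(\pi(p))$. These paths and edges form a Hamiltonian cycle exactly when $\sigma$ is a permutation with a single cycle. Hence $G$ is Hamiltonian if and only if \eqref{eq_sigma} holds.
\end{proof}

\section{Conclusion}

For a single pattern, moving from layouts to tree-layouts never makes recognition easier, and it already produces \NP-complete problems on three vertices. We conjecture that recognizing $\TT(H)$ is \NP-complete for every pattern that is not tame. By Theorem~\ref{th_main}, this would follow from a statement about linear layouts alone: that recognizing $\LL(H)$ is \NP-complete for every non-elementary pattern on at least four vertices.

We have not classified \emph{sets} of patterns on three vertices. A natural next case is the set $\{\langle12,13,\ov{23}\rangle,\langle\ov{12},13,\ov{23}\rangle\}$. Each of its two patterns is hard on its own, while its mirror image defines the chordal graphs. Finally, the running time in Theorem~\ref{th_three} is a polynomial of high degree, and a structural description of the graphs of independence treedepth two might lead to a practical algorithm.

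\end{document}
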